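# Exact Finite-$N$ Offsets of the Sparsity/Undersampling Tradeoff for Block Diagonal Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the finite-$N$ phase transition of $\ell_1$ minimization when the measurement matrix has $B$ diagonal blocks of size $m\times M$. Monajemi and Donoho derived its offset from the asymptotic transition for coefficients in $[0,1]$. For nonnegative, real and complex coefficients they proposed formulas supported by experiments.

We prove an explicit formula in these three cases. It holds for Gaussian and uniform spherical blocks, distinct or repeated, and for every $B$ from $1$ to $e^{cM}$. It allows equal or random numbers of nonzeros per block. For polynomial $B$ it resolves the whole transition window, which has a Gumbel profile. The proposed formulas turn out to be good approximations at moderate sizes, but they are asymptotically incorrect. Partial Fourier blocks are not covered.

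**Keywords:** Sparse Recovery, Phase Transition, Block Diagonal Measurement Matrix, Moderate Deviations.

## 1 Introduction

### 1.1 Background

Suppose a vector with a fraction $\epsilon$ of nonzero entries is observed through a Gaussian matrix with undersampling fraction $\delta$. In large dimensions, $\ell_1$ minimization recovers it if $\epsilon<\epsilon^*_{\rm asy}(\delta)$ and fails if $\epsilon>\epsilon^*_{\rm asy}(\delta)$ [2, 3, 4].

### 1.2 Anisotropic and Block Diagonal Undersampling

Magnetic resonance experiments sample some axes completely and the others at random. Monajemi and Donoho [1] showed that this amounts to a block diagonal measurement matrix whose $B$ blocks are copies of one $m\times M$ matrix. Every block must be recovered, so the transition is set by the worst block and lies below $\epsilon^*_{\rm asy}$.

Put $\gamma=\sqrt{2\log(B)/M}$. For coefficients in $[0,1]$, the main estimate of [1] gives the offset $\sqrt{2(1-\delta)}\,\gamma+o(\gamma)$. It rests on an exact binomial formula that is special to this coefficient set. For $\mathbf R_+$, $\mathbf R$ and $\mathbf C$, the same paper predicts
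$$\epsilon^*_{\rm asy}-\epsilon^*_{\rm bd}=\kappa_{\rm fit}(\delta)\,\gamma+O(\gamma^2),\tag{1}$$
and tests the prediction on repeated uniform spherical blocks. Here $\kappa_{\rm fit}$ is $\epsilon^*_{\rm asy}\delta^{-1/2}$ multiplied by $\sqrt{1-\epsilon^*_{\rm asy}}$, $1$ and $2/3$, respectively.

### 1.3 This Paper's Contribution

We prove that the sparsity at which the success probability crosses a level $q$ is
$$\epsilon^*_{\rm bd}=\epsilon^*_{\rm asy}-\kappa(\delta)\,\frac{\Phi^{-1}(q^{1/B})}{\sqrt M}+O(\gamma^{1+1/200}),$$
where $\Phi$ is the normal distribution function and $\kappa$ is explicit. For $\mathbf R_+$ and $\mathbf R$,
$$\kappa^2=(1-\epsilon^*_{\rm asy})\Big(\delta\,\frac{d\epsilon^*_{\rm asy}}{d\delta}-\epsilon^*_{\rm asy}\Big).\tag{2}$$
Substituting the curve $2\delta-1$ of the $[0,1]$ problem into (2) returns the constant $2(1-\delta)$ of [1].

The proof has three parts.

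- For one real Gaussian block, we obtain moderate deviations of the recovery threshold (Appendix A).
- The kernel of a complex or column-normalized block is not a uniformly random real subspace. We compare these blocks with real Gaussian ones on a scale finer than the transition window (Appendix B).
- With a repeated block the subproblems are dependent. We show that a single typical matrix already has the average failure probability, even where that probability is of order $1/B$ (Appendix C).

### 1.4 Relation to Previous Work

For a real Gaussian matrix, the success probability is governed by the conic intrinsic volumes of the descent cone [4, 5]. Goldstein, Nourdin and Peccati [6] proved a central limit theorem for these volumes. Kabluchko [7] recently found the exact condition for that theorem and added a local version. Exponential bounds and rates appear in [8, 9]. These results average over the matrix, and they do not give the relative accuracy at probability $1/B$ needed here. Appendix A refines them for $\ell_1$ cones.

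The complex curve was derived by message passing in [10]. Chen, Zhang, Ji, Dong and Liu [11] proved that the real and complex curves hold for a large class of matrices, including randomly subsampled Fourier matrices. Ghane, Malik and Hassibi [12] gave a Gaussian comparison theorem for several signals sharing a matrix. Both results have an unquantified $o(1)$ error, whereas the offset itself tends to zero. Restricted isometry bounds for block diagonal matrices [13] do not locate the transition.

We borrow several ideas. Localizing near-optimizers with Gordon's inequality follows [14, 15]. The interpolation in Appendix B is of Slepian's type. The principle that decorrelated optimizers force small fluctuations is Chatterjee's [16]. Conditioning on an optimal vertex is a discrete form of the Kac–Rice method.

## 2 Finite-$N$ Phase Transitions for Block Diagonal Measurements

### 2.1 The Convex Optimization Problem

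Let $\mathbf X\in\{\mathbf R_+,\mathbf R,\mathbf C\}$. Put $\beta=2$ for $\mathbf C$ and $\beta=1$ otherwise. With $N=BM$ and $\delta=m/M$, consider
$$(P_{1,\mathbf X})\qquad \min\|\mathbf x\|_1\quad\text{subject to}\quad \mathbf A\mathbf x=\mathbf A\mathbf x_0,\quad \mathbf x\in\mathbf X^N .$$
*Success* means that $\mathbf x_0$ is the only solution. It depends only on the support and the signs (or phases) of $\mathbf x_0$. By the triangle inequality, deleting a nonzero cannot turn success into failure.

### 2.2 Matrices and Objects

The matrix is $\mathbf A={\rm diag}(A^{(1)},\dots,A^{(B)})$, with blocks that are complex if $\mathbf X=\mathbf C$ and real otherwise. A block is either standard Gaussian or drawn from the *Uniform Spherical Ensemble* (USE), whose columns are independent uniform unit vectors. The blocks are either independent (*distinct*) or all equal (*repeated*). This gives four ensembles.

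The $B$ parts of $\mathbf x_0$ are i.i.d. and independent of $\mathbf A$. For $\mathbf R$ and $\mathbf C$, the nonzeros have independent uniform signs or phases. We use two models for the support of each part.

- *Regular sparsity:* it is a uniformly random set of size $\ell=\epsilon M$.
- *Bernoulli sparsity:* it contains each index independently with probability $\epsilon$.

The success probability $Q(\epsilon)$ is nonincreasing. The *finite-$N$ phase transition* at level $q$ is
$$\epsilon^*_{\rm bd}=\sup\{\epsilon:Q(\epsilon)\ge q\}.$$
The level used in [1] is $q=1-1/e$.

### 2.3 Separability

Let $\pi(A)$ be the probability that one part is not recovered, conditional on its block $A$. The problem splits over the blocks, so Jensen's inequality gives
$$Q_{\rm distinct}=(1-E\pi(A))^B\le E(1-\pi(A))^B=Q_{\rm repeated}.\tag{3}$$

### 2.4 The Offset Constant

Let $g$ be standard Gaussian in $\mathbf R^\beta$. Put $r=g$ for $\mathbf R_+$, and $r=|g|$ otherwise. For $\tau>0$ define
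$$\mu_0=P\{r>\tau\},\quad \mu_1=E(r-\tau)_+,\quad \mu_2=E(r-\tau)_+^2,\quad \mu_*=E\frac{(r-\tau)_+^2}{r},$$
and set
$$\Delta(\epsilon,\theta)=\min_{\tau\ge 0}\big\{\epsilon(\beta+\tau^2/\theta^2)+(1-\epsilon)\mu_2(\tau)\big\}.$$
The minimizer is the unique solution of
$$\epsilon\tau/\theta^2=(1-\epsilon)\mu_1(\tau).\tag{4}$$
The classical curve $\epsilon_0=\epsilon^*_{\rm asy}(\delta)$ solves $\Delta(\epsilon_0,1)=\beta\delta$. At $(\epsilon_0,1)$, with minimizer $\tau_0$, put
$$\Delta'=\partial_\epsilon\Delta=\beta+\tau_0^2-\mu_2,\qquad \sigma^2=(1-\epsilon_0)\big[\mu_2\Delta'-2(\beta-1)\tau_0\mu_*\big],\qquad \kappa=\frac{\sigma}{\Delta'}.\tag{5}$$
When $\beta=1$ we have $\mu_2=\delta-\epsilon_0\Delta'$, and (5) becomes (2).

### 2.5 Finite-$N$ Phase Transition Location

For $B=1$ we read $\gamma=M^{-1/2}$.

**Theorem 2.1 (Location of the transition).** *Fix $\mathbf X$ and a compact interval $I\subset(0,1)$. There are $C,\gamma_0>0$ such that the following holds for all $\delta,q\in I$, all $B\ge1$ and $M$ with $\gamma\le\gamma_0$, and each of the four ensembles:*
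$$\Big|\epsilon^*_{\rm bd}-\epsilon^*_{\rm asy}(\delta)+\tilde\kappa\,\frac{\Phi^{-1}(q^{1/B})}{\sqrt M}\Big|\le C\gamma^{1+1/200}.$$
*Here $\tilde\kappa=\kappa$ for regular sparsity, and $\tilde\kappa^2=\kappa^2+\epsilon_0(1-\epsilon_0)$ for Bernoulli sparsity.*

*Proof.* See Appendix D.

In particular, the offset is $(1+o(1))\tilde\kappa\gamma$ whenever $B\to\infty$ and $\log B=o(M)$. The case $B=1$ shows that the single-block transition has a Gaussian profile, also for complex and USE matrices.

### 2.6 Nonidentical Subproblems

In the *multinomial* model, whose analysis is deferred in [1], exactly $\epsilon N$ nonzeros are placed uniformly among all $N$ positions.

**Corollary 2.2.** *If $B\ge M^{1/100}$, the Bernoulli formula of Theorem 2.1 also holds in the multinomial model.*

*Proof.* Let $s=\gamma^{201/200}$. By Hoeffding's inequality, a Bernoulli object with parameter $\epsilon\pm s$ has at least (respectively, at most) $\epsilon N$ nonzeros, except with probability $e^{-2Ns^2}\le\gamma^{1/200}$. Monotonicity gives
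$$Q_{\rm Bern}(\epsilon+s)-\gamma^{1/200}\le Q_{\rm mult}(\epsilon)\le Q_{\rm Bern}(\epsilon-s)+\gamma^{1/200}.$$
Apply the theorem at levels $q\pm2\gamma^{1/200}$. This changes $\Phi^{-1}(q^{1/B})$ by $O(\gamma^{1/200})$. ∎

## 3 Comparison with the Fitted Formulas

**Corollary 3.1 (Gumbel profile).** *Let $B\to\infty$ and $\gamma^{1/200}\log B\to0$, as happens for $B=M$. Then*
$$\epsilon^*_{\rm asy}-\epsilon^*_{\rm bd}=\tilde\kappa\gamma\left(1-\frac{\log\log B+\log4\pi+2\log\log(1/q)+o(1)}{4\log B}\right).$$
*Consequently, for $B=M$, no choice of the coefficient $\kappa_{\rm fit}$ makes (1) true.*

*Proof.* Insert the usual expansion of the extreme normal quantile into Theorem 2.1. For $B=M$, the correction has order $\gamma\log\log M/\log M$. This is $o(\gamma)$ but much larger than $\gamma^2$. ∎

The leading coefficients differ as well. The table evaluates the formulas at $\delta=1/2$. Its last column uses $B=192$, one of the sizes simulated in [1], and $q=1-1/e$.

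| $\mathbf X$ | $\epsilon^*_{\rm asy}$ | $\kappa$ | $\kappa_{\rm fit}$ | $\kappa\,\Phi^{-1}(q^{1/B})/\sqrt{2\log B}$ |
|---|---|---|---|---|
| $\mathbf R_+$ | 0.279 | 0.377 | 0.335 | 0.328 |
| $\mathbf R$ | 0.193 | 0.318 | 0.273 | 0.277 |
| $\mathbf C$ | 0.229 | 0.242 | 0.216 | 0.211 |

The last two columns nearly agree. This suggests that the fitted constants absorbed the slowly decaying correction in Corollary 3.1.

## 4 Stylized Application to Multidimensional Undersampling

Consider an array with $N=L^d$ entries. Sample $d_e\ge1$ axes completely and undersample the remaining $d_r\ge1$. Then $B=L^{d_e}$ and $M=L^{d_r}$. If the repeated block is modeled as Gaussian or USE, Theorem 2.1 gives
$$\epsilon^*_{\rm asy}-\epsilon^*_{\rm bd}\sim\tilde\kappa\sqrt{\frac{2(d_e/d)\log N}{N^{d_r/d}}}.$$
This extends the multidimensional formula of [1] from $[0,1]$ to nonnegative, real and complex coefficients.

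## 5 Limitations of This Work

1. *Fourier blocks.* The physical experiment repeats a partial Fourier block. We expect the same formula there but have not proved it. Doing so would require the universality theorem of [11] with error $o(\gamma)$, at failure probability $1/B$.
2. *Error term.* The exponent $1/200$ is not optimized. Our constants do not certify accuracy at the size used in the table.
3. *Other objects.* We do not treat hypercomplex coefficients or sparsity in a transform domain.

## 6 Conclusion

For Gaussian and spherical blocks, the offset is an explicit constant times a normal quantile, divided by $\sqrt M$. Repeating the block and normalizing its columns do not change it at this precision. Scattering the nonzeros at random adds $\epsilon_0(1-\epsilon_0)$ to the square of the constant.

## Appendix A. One Real Gaussian Block

### A.1 Conventions and Tools

Put
$$\lambda=\gamma^{24/25},\qquad t=\lambda\sqrt M .$$
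Since $\gamma\sqrt M\ge1$, we have $t\ge M^{1/50}$. We take $\gamma_0$ sufficiently small throughout.

An estimate holds *with overwhelming probability* (w.o.p.) if, for each fixed $k$, it fails with probability at most $e^{-kt^2}$. Its implied constants and $\gamma_0$ may depend on $k$; only finitely many $k$ are used. Until Section C.2, the number $\ell$ is deterministic and $\epsilon=\ell/M$ satisfies $|\epsilon-\epsilon_0|\le\lambda$. All estimates are uniform in $\ell$.

We identify $\mathbf C$ with $\mathbf R^2$ and use real inner products. Let $G$ be a Gaussian block whose real coordinates are $N(0,1)$. Write $G=UD$, where $U$ has columns of norm $\sqrt{\beta m}$ and $D$ is positive diagonal. Then $U$ is a rescaled USE block, independent of $D$. The $D_i$ are independent, have mean $1+O(1/M)$, and are sub-Gaussian at scale $M^{-1/2}$. Hence $\|D-I\|=O(\lambda)$ w.o.p.

The *real model* uses a $\beta m\times\beta M$ matrix of independent $N(0,1)$ entries. It differs from $G$ only when $\mathbf X=\mathbf C$.

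Besides Gaussian concentration and the Bernstein and Hoeffding inequalities, we use five known facts. In them, $g$ is a standard Gaussian vector.

**(F1)** [4, 5] Let $K$ be a closed convex cone that is not a subspace, with metric projection $\Pi$. Its intrinsic volumes are the law of an integer variable $V$ satisfying $Ez^V=E\exp\{(1-z^{-2})\|\Pi g\|^2/2\}$ for $z>0$. For a uniformly random subspace $L$ of codimension $n$,
$$P\{V\ge n+1\}\le P\{K\cap L\ne\{0\}\}\le P\{V\ge n\}.$$

**(F2)** [17] Let $A$ be real standard Gaussian with $n$ rows, and let $\mathcal T$ be a set of unit vectors. If $P\{\sup_{y\in\mathcal T}\langle g,y\rangle\le b\}\ge1/2$, then $\inf_{y\in\mathcal T}\|Ay\|\ge\sqrt n-b-O(t)$ w.o.p. This is Gordon's inequality combined with concentration.

**(F3)** [18] Let $X_i$ be independent and centered, with $cE|X_i|^3e^{c|X_i|}\le EX_i^2$. Put $s^2=\sum EX_i^2$. There is a coupling with a standard normal $Z$ such that $E\exp(c_*c|\sum X_i-sZ|)\le1+cs$, where $c_*>0$ is absolute.

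**(F4)** [19] A convex $1$-Lipschitz function of independent vectors in unit balls deviates from its mean by more than $s$ with probability at most $Ce^{-cs^2}$.

**(F5)** [19, 20] For Lipschitz $\varphi$, we have ${\rm Var}\,\varphi(g)\le E\|\nabla\varphi\|^2$ and $Ee^{\varphi-E\varphi}\le Ee^{\pi^2\|\nabla\varphi\|^2/8}$.

### A.2 A Statistic That Decides Recovery

Let $S$ be the support of one part. Let $\omega$ be its sign vector, equal to zero off $S$. Put $a=-\omega/\sqrt\ell$, $a^\circ=-a$, and
$$\Lambda(h)=\ell^{-1/2}\sum_{i\notin S}|h_i|,\qquad \Lambda^\circ(v)=\ell^{1/2}\max_{i\notin S}|v_i| .$$
Set $\Lambda^\circ(v)=\infty$ unless $v_S$ is a real multiple of $\omega_S$. For $\mathbf R_+$, replace $|v_i|$ by $(v_i)_+$, and set $\Lambda(h)=\infty$ if $h_i<0$ for some $i\notin S$. Define
$$\rho(A)=\max\{\langle a,h\rangle: Ah=0,\ \Lambda(h)\le1\}.$$

We have $\epsilon_0<\delta$, as follows from the identity $\Delta=\beta\epsilon+(1-\epsilon)(\mu_2+\tau\mu_1)$. So the columns in $S$ are almost surely independent, and the maximum is attained. The directional derivative of the objective at the signal is $\sqrt\ell(\Lambda(h)-\langle a,h\rangle)$. Therefore
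$$\{\rho>1\}\subset\{\text{failure}\}\subset\{\rho\ge1\}.$$

By convex duality, the row space contains a *certificate* $v$ with $\langle a^\circ,v\rangle=1$ and $\Lambda^\circ(v)\le\rho$. It satisfies
$$\langle v,h\rangle\le\rho\Lambda(h)-\langle a,h\rangle\qquad\text{whenever }\Lambda(h)<\infty.\tag{6}$$

The *dual problem* replaces $(a,\Lambda,A)$ by $(a^\circ,\Lambda^\circ,A^\circ)$, where $\ker A^\circ$ is the row space of $A$. For $\rho>0$ its value is $\rho^\circ=1/\rho$, and a primal optimizer divided by $\rho$ is a certificate for it. If $A$ is Gaussian, we take $A^\circ$ Gaussian of the same type, with $M-m$ in place of $m$.

Finally, let $K_\theta=\{h:\theta\Lambda(h)\le\langle a,h\rangle\}$. Its polar cone is $\{v:\Lambda^\circ(v)\le\theta\langle a^\circ,v\rangle\}$. Almost surely, $\rho\ge\theta$ if and only if $K_\theta\cap\ker A\neq\{0\}$.

### A.3 Moderate Deviations

**Lemma A.1.** *In the real model, $\rho=1+O(\lambda)$ w.o.p. Let $x=(\epsilon-\epsilon_0)\sqrt M/\kappa$, $|\theta-1|\le\lambda$, and $b=C\sqrt M(|\theta-1|+\lambda^{3/2})$. Then*
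$$\Phi(x-b)-e^{-t^2}\le P\{\rho\ge\theta\}\le\Phi(x+b)+e^{-t^2}.$$

*Proof.* Let $\theta$ lie in a small fixed neighborhood of $1$, and apply (F1) to $K_\theta$.

*Step 1: a Bernoulli representation.* This step rewrites the Steiner formula. For $z>0$, the map $y\mapsto y+(z-1)\Pi y$ is a bi-Lipschitz bijection, with inverse $y\mapsto y+(z^{-1}-1)\Pi y$. Changing variables and using (F1) gives
$$E\det\big(I+(z-1)\nabla\Pi(g)\big)=Ez^V .$$
The Jacobian $\nabla\Pi(g)$ is symmetric with spectrum in $[0,1]$. So, given $g$, we may realize $V$ as a sum of independent Bernoulli variables whose parameters are its eigenvalues.

*Step 2: the projection.* Projecting on the polar cone gives
$$(\Pi g)_i=g_i-\hat\tau\omega_i/\theta\quad(i\in S),\qquad (\Pi g)_i=g_i(1-\hat\tau/r_i)1_{\{r_i>\hat\tau\}}\quad(i\notin S).\tag{7}$$
Here $\hat\tau$, when positive, is the zero of
$$\Psi(s)=\ell s/\theta^2-\sum_{i\in S}\langle\omega_i,g_i\rangle/\theta-\sum_{i\notin S}(r_i-s)_+ .$$
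Let $\tau$ solve (4), and put $c_0=\epsilon/\theta^2+(1-\epsilon)\mu_0$. Then $E\Psi(\tau)=0$, so $\Psi(\tau)=O(M\lambda)$ w.o.p. Also $\Psi'\ge\ell/\theta^2$ everywhere, and w.o.p. $\Psi'=Mc_0+O(M\lambda)$ within $O(\lambda)$ of $\tau$. Hence w.o.p.
$$\hat\tau-\tau=O(\lambda),\qquad Mc_0(\hat\tau-\tau)=-\Psi(\tau)+O(M\lambda^2).\tag{8}$$

*Step 3: linearization.* The Jacobian $\nabla\Pi$ differs by a symmetric matrix of rank at most one from the Jacobian of (7) at fixed $\hat\tau$. Their eigenvalues interlace, so the two Bernoulli sums can be coupled within $1$. With independent uniform variables $W_i\in(0,1)$, this gives
$$V=\beta\ell+\sum_{i\notin S}\zeta_i(\hat\tau)+O(1),\qquad \zeta_i(s)=1_{\{r_i>s\}}+(\beta-1)1_{\{W_ir_i>s\}} .$$
Gaussian integration by parts shows that $\bar\zeta(s):=E\zeta_i(s)=\mu_2(s)+s\mu_1(s)$. Thus $\bar\zeta'(\tau)=-\mu_1-\tau\mu_0$, and (4) gives $(1-\epsilon)\bar\zeta'(\tau)=-\tau c_0$.

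Uniformly for $|s-\tau|=O(\lambda)$, we have w.o.p.
$$\sum_{i\notin S}\big[\zeta_i(s)-\zeta_i(\tau)-\bar\zeta(s)+\bar\zeta(\tau)\big]=O(M\lambda^{3/2}).$$
To see this, apply Bernstein's inequality on a grid of mesh $\lambda^{3/2}$, where the variance is $O(M\lambda)$. Then use monotonicity between grid points. Combining this with (8),
$$V=M\Delta(\epsilon,\theta)+\sum_iX_i+O(M\lambda^{3/2}),\qquad X_i=\begin{cases}-\tau\langle\omega_i,g_i\rangle/\theta,&i\in S,\\ \zeta_i(\tau)-\tau(r_i-\tau)_+-\mu_2,&i\notin S.\end{cases}$$

The $X_i$ are independent and centered. Direct calculation gives
$$E\zeta^2=\beta\mu_2+\tau\mu_1,\qquad E\zeta(r-\tau)_+=\mu_1+(\beta-1)\mu_*;$$
for $\beta=2$, use $\mu_2=2(\mu_0-\tau\mu_1)$. By (4), the quantity $M^{-1}\sum EX_i^2$ is therefore a smooth positive function of $(\epsilon,\theta)$, equal to $\sigma^2$ at $(\epsilon_0,1)$.

*Step 4: conclusion.* By (F3), when $|\theta-1|=O(\lambda)$ we have w.o.p.
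$$V=M\Delta(\epsilon,\theta)+\sigma\sqrt M\,Z+O(M\lambda^{3/2}).$$
Now $\Delta(\epsilon,\theta)=\beta\delta+\Delta'(\epsilon-\epsilon_0)+O(|\theta-1|+\lambda^2)$, so (F1) with $n=\beta m$ gives the displayed bounds. Since $\partial_\theta\Delta=-2\epsilon\tau^2/\theta^3<0$, taking $\theta=1\pm C\lambda$ gives $\rho=1+O(\lambda)$ w.o.p. ∎

### A.4 Near-Optimizers and Certificates

**Lemma A.2.** *Fix $C_0$ and let $\lambda\le s\le\lambda^{2/3}$. Put $\nu=\tau_0^{-1}\sqrt{\beta\delta/\epsilon_0}$. In the real model, w.o.p. every $h\in K_{1-C_0s}$ with $\|Ah\|\le C_0s\sqrt M\|h\|$ satisfies*
$$\langle a,h\rangle=\big(\nu^{-1}+O(\sqrt s)\big)\|h\| .$$
*The same holds for the dual problem, with $1-\delta$ in place of $\delta$ in $\nu$.*

*Proof.* Let $\Pi$ project on $K_{1-C_0s}$, and put $\hat h=\Pi g/\|\Pi g\|$. By (7) and (8), w.o.p.
$$\|\Pi g\|^2=\beta m(1+O(s)),\qquad \langle a,\hat h\rangle=\nu^{-1}+O(s).$$
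For every unit $h$ in the cone,
$$\langle g,h\rangle\le\langle\Pi g,h\rangle=\|\Pi g\|\big(1-\|h-\hat h\|^2/2\big).$$
Let $\mathcal T$ consist of those $h$ with $|\langle a,h\rangle-\nu^{-1}|\ge C_1\sqrt s$. On $\mathcal T$, the right side is at most $\sqrt{\beta m}\,(1+O(s)-C_1^2s/8)$. For large $C_1$, (F2) gives $\inf_{\mathcal T}\|Ah\|>C_0s\sqrt M$ w.o.p.

For the dual problem, use the projection $g-\Pi g$ on the polar of $K_\theta$, with $\theta=(1-C_0s)^{-1}$. It has squared norm $\beta(M-m)(1+O(s))$, and its inner product with $a^\circ$ is $\sqrt\ell\,\hat\tau/\theta$. The rest is unchanged. ∎

**Lemma A.3.** *There is a constant $R$, independent of $k$ and $C_0$, for which the following hold w.o.p. when $A$ is $G$, $U$, or the real model.*

1. *$\|h\|\le R\Lambda(h)$ on $\ker A$.*
2. *If $\rho(A)\le1+C_0\lambda$, the certificate equals $A^\top u_0/\sqrt M$ with $\|u_0\|\le R-1$.*

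*When $\mathbf X=\mathbf C$ and $A$ is Gaussian, part 2 also holds for the dual problem.*

*Proof.* We use the standard singular value bounds for rectangular Gaussian matrices, which fail with probability $e^{-cM}$. They pass to $U$ because $\|D-I\|=O(\lambda)$. In particular, the nonzero singular values of $A$ and $A^\circ$ are of order $\sqrt M$.

Since $\epsilon_0<\delta$, a union bound gives $c_1>0$ such that $\|Ay\|\ge c\sqrt M\|y\|$ whenever $y$ is supported on $S\cup T$ with $|T|\le c_1M$. Given $h\in\ker A$, let $T$ index its largest entries off $S$. The remaining entries have norm $O(\Lambda(h))$. The lower bound then controls the entries on $S\cup T$, which proves part 1.

For part 2 it suffices to bound $\|v\|$.

- For $\mathbf R$ and $\mathbf C$, we have $\|v\|^2\le1+\rho^2M/\ell$.
- For $\mathbf R_+$, apply the dual form of Lemma A.2, with $G^\circ$ and $s=\lambda$. If $A=G$, then $G^\circ v=0$. If $A=U$, then $G^\circ Dv=0$, so $\|G^\circ v\|=O(\lambda\sqrt M)\|v\|$.
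- For the dual problem, apply part 1. ∎

We enlarge $R$ so that it exceeds $2\nu$ for both problems.

## Appendix B. Complex and Spherical Blocks

### B.1 A Regularized Statistic

Put
$$\eta=\lambda^{4/5},\qquad \eta_1=\lambda^{2/3},\qquad \eta'=\lambda^{16/15},\qquad H=\{h:\Lambda(h)\le1,\ \|h\|\le R\}.$$
For $s\in\{\eta,\eta_1\}$ define
$$f_s(A)=\max_{h\in H}\min_{\|u\|\le R}\Big\{\langle a,h\rangle-\frac s2\|h\|^2+\frac{\langle u,Ah\rangle}{\sqrt M}+\frac{\eta'}2\|u\|^2\Big\}.\tag{9}$$
The saddle point $(h,u)$ is unique. We have $0\le f_s\le R$ and $\nabla f_s=uh^\top/\sqrt M$. Let $\mathcal L_A(h)$ denote the inner minimum when $s=\eta$; it is $\eta$-strongly concave. Our substitute for $\rho$ is
$$Y=f_\eta+\eta\nu^2/2 .$$
When $\mathbf X=\mathbf C$, we also use these definitions for the dual problem. Lemmas B.1 and B.2, and the part of Lemma B.3 concerning $G$ alone, hold for it with the same proofs.

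**Lemma B.1.** *In the real model, w.o.p.*
$$f_s=\rho-s\nu^2/2+O(s^{3/2}+\eta').$$
*The maximizer satisfies $\langle a,h\rangle=1+O(s)$ and $\|Ah\|=O(s\sqrt M)$. In particular, $Y=\rho+O(\eta')$.*

*Proof.* By Lemmas A.1 and A.2, an exact optimizer $h_0$ has norm $\nu+O(\sqrt s)$. Hence $h_0\in H$ and $f_s\ge\rho-s\|h_0\|^2/2$.

In (9), take $u=u_0-Ah/\|Ah\|$, or $u=u_0$ if $Ah=0$. By (6),
$$f_s\le\rho-s\|h\|^2/2-\|Ah\|/\sqrt M+O(\eta').$$
Comparing the two bounds gives $\|Ah\|=O(s\sqrt M)$. Taking $u=0$ gives $\langle a,h\rangle\ge1-O(s)$, and (6) gives $\langle a,h\rangle\le1+O(s)$. Lemma A.2 now yields $\|h\|=\nu+O(\sqrt s)$, so the two bounds match. ∎

### B.2 From Real to Complex

Let $\mathbf X=\mathbf C$. Let $J$ denote multiplication by $i$, and put $\mathcal J(E)=JEJ^\top$. Viewed as a real matrix, $G$ has covariance operator $I+\mathcal J$. Let $A_\alpha$ be centered Gaussian with covariance $I+\alpha\mathcal J$. Thus $A_0$ is the real model and $A_1$ has the law of $G$.

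**Lemma B.2.** *Let $F$ have bounded first and second derivatives. For almost every $\alpha\in(0,1)$,*
$$\Big|\frac d{d\alpha}EF(f_s(A_\alpha))\Big|\le\frac{R^2}{M\sqrt{s\eta'}}\,E|F'(f_s(A_\alpha))| .$$

*Proof.* Add $\langle p,h\rangle+\langle p',u\rangle$ inside (9). Changes in $(p,p')$ and the resulting changes in the saddle point satisfy the monotonicity inequality
$$s\|\partial h\|^2+\eta'\|\partial u\|^2\le\langle\partial p,\partial h\rangle-\langle\partial p',\partial u\rangle .$$
So the saddle point is Lipschitz in $(p,p')$, and also in $A$. The mixed derivatives $\partial h/\partial p'$ and $\partial u/\partial p$ have operator norm at most $(s\eta')^{-1/2}$.

For almost every $(p,p')$, the derivatives in $(p,p')$ exist at almost every $A$. We prove the integrated inequality for such $(p,p')$, and then pass to $(0,0)$ by continuity.

Gaussian integration by parts gives
$$\frac d{d\alpha}EF(f_s)=\frac12E\big[F''(f_s)\langle\nabla f_s,\mathcal J\nabla f_s\rangle+F'(f_s)\,{\rm tr}(\mathcal J\nabla^2f_s)\big].$$
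The first term vanishes, because $\langle uh^\top,\mathcal J(uh^\top)\rangle=\langle u,Ju\rangle\langle h,Jh\rangle=0$.

For the second term, changing $A$ by $E$ acts to first order as $\partial p=E^\top u/\sqrt M$ and $\partial p'=Eh/\sqrt M$. Sum over the matrix units $E=e_ie_j^\top$. The term containing $\partial h/\partial p$ carries a factor $\langle u,Ju\rangle=0$. The term containing $\partial u/\partial p'$ carries a factor $\langle h,Jh\rangle=0$. What remains is
$${\rm tr}(\mathcal J\nabla^2f_s)=\frac1M\Big(\Big\langle Jh,\frac{\partial h}{\partial p'}J^\top u\Big\rangle+\Big\langle Ju,\frac{\partial u}{\partial p}J^\top h\Big\rangle\Big).$$
Its absolute value is at most $2R^2/(M\sqrt{s\eta'})$. ∎

Take $F(y)=y$. Since $1/M\le\lambda^2$, the complex and real means of $f_s$ differ by $O(\eta')$. Also, $f_s$ is $O(M^{-1/2})$-Lipschitz. Lemmas A.1 and B.1 and Gaussian concentration therefore give, for all three coefficient sets,
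$$f_s(G)=1-s\nu^2/2+O(\lambda)\quad\text{w.o.p.},\qquad s\in\{\eta,\eta_1\}.\tag{10}$$

### B.3 Back to Exact Recovery

**Lemma B.3.** *The following implications hold w.o.p.*

1. *If $\rho(G)\le1+\eta'$ or $\rho(U)\le1+\eta'$, then $Y(G)\le1+O(\eta')$.*
2. *If $\rho(U)\ge1$, then $\rho(G)\ge1-O(\lambda^2)$.*

*Proof.* Let $h$ be the maximizer for $f_\eta(G)$. Using $h$ as a candidate for $f_{\eta_1}$ and applying (10),
$$\|h\|^2\ge\frac{2(f_\eta-f_{\eta_1})}{\eta_1-\eta}=\nu^2-O(\lambda^{1/3}).$$
Since $\eta\lambda^{1/3}\le\eta'$, every $u$ with $\|u\|\le R$ satisfies
$$Y(G)\le\langle a,h\rangle+\langle u,Gh\rangle/\sqrt M+O(\eta').\tag{11}$$
If $\rho(G)\le1+\eta'$, take $u=u_0$ and apply (6).

If $\rho(U)\le1+\eta'$, take the vector $u_0$ belonging to $U$, and apply (6) to $Dh$. This gives
$$Y(G)\le1+\sum_i(D_i-1)c_i(h)+O(\eta'),$$
where $c_i(h)=|h_i|/\sqrt\ell$ off $S$ and $c_i(h)=-\langle a_i,h_i\rangle$ on $S$.

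To bound the sum, let $h_U$ maximize $\mathcal L_U$. It is independent of $D$. With $b=1-2\|D-I\|$, both $bD$ and $bD^{-1}$ map $H$ into $H$. The function
$$y\mapsto\min_{\|u\|\le R}\{\langle u,y\rangle+\eta'\|u\|^2/2\}$$
is concave with its maximum at $0$, so it does not decrease when $y$ is multiplied by $b$. Hence
$$\mathcal L_U(bDh)\ge\mathcal L_G(h)-O(\lambda)\ge\mathcal L_G(bD^{-1}h_U)-O(\lambda)\ge\mathcal L_U(h_U)-O(\lambda).$$
Strong concavity gives $\|h-h_U\|=O(\sqrt{\lambda/\eta})=O(\lambda^{1/10})$. Replacing $h$ by $h_U$ therefore changes the sum by $O(\lambda^{11/10})$.

We have $\|c(h_U)\|_2=O(M^{-1/2})$ and $\|c(h_U)\|_1=O(1)$. By independence, the new sum is $O(t/M)=O(\lambda^2)$ w.o.p. This proves part 1.

For part 2, choose $h\in\ker U$, as a function of $U$, with $\Lambda(h)\le1=\langle a,h\rangle$. Lemma A.3 gives $\|h\|\le R$. Now $D^{-1}h\in\ker G$ and $D_i^{-1}-1=-(D_i-1)+O(\lambda^2)$. The same bound for independent sums gives $\Lambda(D^{-1}h)\le1+O(\lambda^2)$ and $\langle a,D^{-1}h\rangle\ge1-O(\lambda^2)$. ∎

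### B.4 Average Failure Probabilities

Put
$$\chi=\gamma^{51/50},\qquad \vartheta=e^{-M\lambda\chi},\qquad F(y)=\frac1{1+e^{-M\lambda(y-1-2\chi)}} .$$
Then $\eta'\ll\chi\ll\lambda$ and $e^{-t^2/2}\ll\vartheta$. Also
$$1_{\{y\ge1+3\chi\}}-\vartheta\le F(y)\le1_{\{y\ge1+\chi\}}+\vartheta,\qquad 0\le F'\le M\lambda\min(F,1-F).$$
By Lemma B.3, for $A=G$ and for $A=U$,
$$F(Y(G))\le1_{\{\text{failure for }A\}}+\vartheta\quad\text{w.o.p.}\tag{12}$$

**Lemma B.4.** *With $x$ as in Lemma A.1, and for $A\in\{G,U\}$,*
$$EF(Y(G))\ge e^{-C\lambda^{1/15}}\Phi(x-C\chi\sqrt M)-C\vartheta,$$
$$P\{\text{failure for }A\}\le e^{C\lambda^{1/15}}\Phi(x+C\chi\sqrt M)+C\vartheta .$$

*Proof.* We have $\lambda/\sqrt{\eta\eta'}=\lambda^{1/15}$. By Lemma B.2 and Gronwall's inequality, $EF(Y)$ and $E(1-F(Y))$ each change by a factor $e^{O(\lambda^{1/15})}$ between the real and complex models.

In the real model, Lemma B.1 gives $EF(Y)\ge P\{\rho\ge1+4\chi\}-2\vartheta$. Lemma A.1 then proves the first bound.

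For the second bound, Lemma B.3 reduces us to estimating $P\{\rho(G)\ge1-C\lambda^2\}$. For $\beta=1$, apply Lemma A.1.

For $\beta=2$, this event implies $\rho^\circ\le1+\eta'$. By the dual form of Lemma B.3, w.o.p. it also implies $1-F(Y^\circ)\ge1-\vartheta$. Its probability is thus at most $E(1-F(Y^\circ))+2\vartheta$. Transfer this expectation to the real model. There it is at most $P\{\rho^\circ\le1+4\chi\}+2\vartheta$, by the dual form of Lemma B.1. Since $\rho^\circ=1/\rho$, Lemma A.1 finishes the proof. ∎

## Appendix C. Repeated Blocks

### C.1 Independent Signals Have Nearly Orthogonal Optimizers

**Lemma C.1.** *Consider two independent signals with uniformly random supports of sizes $\ell,\ell'$, both within $M\lambda$ of $M\epsilon_0$. Let $h,h'$ be their maximizers in $f_\eta(G)$, for the same $G$. Then $|\langle h,h'\rangle|=O(\lambda^{1/10})$ w.o.p.*

*Proof for $\mathbf R$ and $\mathbf C$.* Condition on $G$, $S$ and $h'$. The set $H$ does not depend on $\omega$. So
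$$\phi_b(\omega)=\max_{y\in H}\{\mathcal L_G(y)+b\langle h',y\rangle\}$$
is convex and $R/\sqrt\ell$-Lipschitz in $\omega$. By (F4), it lies within $O(\lambda)$ of its mean w.o.p. Strong concavity gives
$$b\langle h',h\rangle\le\phi_b-\phi_0\le b\langle h',h\rangle+b^2R^2/(2\eta).$$
Replacing $\omega$ by $-\omega$ replaces $h$ by $-h$, so $E\langle h',h\rangle=0$. Thus $b\langle h',h\rangle=O(\lambda+b^2/\eta)$ as an upper bound, w.o.p. Take $b=\pm\sqrt{\lambda\eta}$. ∎

*Proof for $\mathbf R_+$.* Sign symmetry is unavailable, so we condition on the exact optimizer for one of the signals. Primes refer to the second signal.

*Step 1: reduction.* Let $h_0'$ be an optimal vertex for $\rho'(G)$. By Lemma B.1, w.o.p. both $h'$ and $h_0'$ belong to the convex set
$$\{y:\Lambda'(y)\le1,\ |\langle a',y\rangle-1|\le C_0\eta,\ \|Gy\|\le C_0\eta\sqrt M\}.$$
By Lemma A.2, all its elements have norm $\nu+O(\sqrt\eta)$. The parallelogram law gives $\|h'-h_0'\|=O(\eta^{1/4})$.

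Put $w=h_0'/\|h_0'\|$. The entries of $h_0'$ sum to $\sqrt{\ell'}$ off $S'$ and to $-\rho'\sqrt{\ell'}$ on $S'$. So w.o.p. the positive and negative parts of $w$ satisfy
$$\|w_+\|_1,\ \|w_-\|_1\ge c\sqrt M.\tag{13}$$
Since $\eta^{1/4}\le\lambda^{1/10}$, it suffices to prove $|\langle h,w\rangle|=O(\sqrt\eta)$ w.o.p.

*Step 2: the law of $G$ given the vertex.* Fix $S'$. Almost surely, a nonzero optimal vertex has support $T\supset S'$ with $|T|=m+1$.

For each such set $T$, let $w_T$ be the unit vector spanning $\ker G_T$, signed to have positive sum on $T\setminus S'$. Let $v_T\perp w_T$ equal $1$ on $S'$ and a constant $c_T$ on $T\setminus S'$. Let $u_T$ solve $G_T^\top u_T=v_T$. By linear programming duality, $T$ is the optimal support on the event
$$\Omega_T=\{c_T>0,\ \ w_T>0\text{ on }T\setminus S',\ \ \langle u_T,G_i\rangle\le c_T\text{ for }i\notin T\},$$
where $G_i$ are the columns. These events are almost surely disjoint, and their union is $\{\rho'>0\}$ up to a null set.

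We use the linear Blaschke–Petkantschin formula [21, Theorem 7.2.1]. It says that, given the kernel of a $j\times(j+1)$ Gaussian matrix, its restriction to the orthogonal complement has density proportional to $|\det|$ relative to the Gaussian law.

Apply this to $G_T$. Write its restriction to $w_T^\perp$ as $(Z_1,z)$, where $z=G_Tv_T/\|v_T\|$. Let $n$ be a unit normal to the range of $Z_1$, and regard $Z_1$ as a square matrix with values in $n^\perp$. Then
$$|\det(Z_1,z)|=|\det Z_1|\,|\langle n,z\rangle|,\qquad u_T=n\|v_T\|/\langle n,z\rangle .$$
Applying the formula again, to the transpose of the $m\times(m-1)$ matrix $Z_1$, contributes a second factor $|\det Z_1|$.

Condition on $w_T$, $n$, $\langle n,z\rangle$, and the numbers $\langle n,G_i\rangle$ for $i\notin T$. These determine $\Omega_T$. Let $\tilde G:w_T^\perp\to n^\perp$ be the compression of $G$, an $(m-1)\times(M-1)$ matrix. Its conditional density relative to the standard Gaussian law is $(\det Z_1)^2/E(\det Z_1)^2$.

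A $j\times j$ Gaussian matrix has $E\det^2=j!$ and $E\det^4=j!(j+2)!/2$. Hence this density has $L^2$ norm at most $m$. By Cauchy–Schwarz, an event that holds w.o.p. for Gaussian $\tilde G$ also holds w.o.p. under the conditional law.

The support $S$ is independent of $G$ and $S'$. Since $Gw=0$, we also have $\|\tilde G(y-\langle y,w\rangle w)\|\le\|Gy\|$ for all $y$. By Lemma B.1, it remains to prove the following claim.

*Claim.* Fix a unit vector $w$ satisfying (13). Let $S$ be uniform and $\tilde G$ standard Gaussian. Then w.o.p. every unit $y\in K_\theta$, where $\theta=1-C_0\eta$, with $\|\tilde G(y-\langle y,w\rangle w)\|\le2C_0\eta\sqrt M$ satisfies $|\langle y,w\rangle|=O(\sqrt\eta)$.

*Step 3: proof of the claim.* Let $\Pi$ project on $K_\theta$, and put $\mathcal Z=\{i\notin S:g_i\le\hat\tau\}$. The following hold w.o.p. over $(S,g)$:

- (i) $\|\Pi g\|\le\sqrt m\,(1+O(\eta))$;
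- (ii) $|\langle g-\Pi g,w\rangle|=O(\eta\sqrt M)$;
- (iii) the restrictions of $w_+$ and $w_-$ to $\mathcal Z$ both have Euclidean norm at least $c$.

Statement (i) was used in Lemma A.2.

For (ii), the entries of $g-\Pi g$ are $\hat\tau/\theta$ on $S$ and $\min(g_i,\hat\tau)$ off $S$. Replacing $\hat\tau$ by $\tau$ costs $O(\lambda\sqrt M)$. The resulting sum has mean $[\epsilon\tau/\theta-(1-\epsilon)\mu_1]\sum_iw_i$, which is $O(\eta\sqrt M)$ by (4). Its fluctuations are $O(t)$, by Gaussian concentration and Hoeffding's inequality without replacement.

For (iii), the set $\mathcal Z$ is uniform given its size, which is at least $cM$ w.o.p. Hoeffding's inequality and (13) give $\sum_{i\in\mathcal Z}(w_\pm)_i\ge c\sqrt M$. Apply Cauchy–Schwarz.

By Markov's inequality, w.o.p. $S$ is such that (i)–(iii) have conditional probability at least $1/2$. Fix such an $S$, and take $g$ satisfying (i)–(iii).

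For a unit $y\in K_\theta$, put $b=\langle y,w\rangle$. Since $y\ge0$ on $\mathcal Z$, statement (iii) shows that $y-bw$ has norm at least $c|b|$ on $\mathcal Z$. Since $\|y-bw\|^2=1-b^2$, it follows that $\|y-bw\|\ge c'$.

Put $\bar y=(y-bw)/\|y-bw\|$. The vector $\Pi g$ vanishes on $\mathcal Z$, so $\bar y$ is at distance at least $c|b|$ from $\Pi g/\|\Pi g\|$. Using $\langle g-\Pi g,y\rangle\le0$ together with (i) and (ii),
$$\langle g,\bar y\rangle\le\langle\Pi g,\bar y\rangle+O(\eta\sqrt M)\le\sqrt m\,\big(1+O(\eta)-c^2b^2/2\big).$$
Apply (F2) to the set of $\bar y$ with $|b|\ge C_1\sqrt\eta$. For large $C_1$, w.o.p. all of them satisfy $\|\tilde G\bar y\|>2C_0\eta\sqrt M/c'$. This proves the claim. ∎

### C.2 The Failure Probability of a Typical Matrix

We now allow either sparsity model, with parameter $\epsilon$.

**Proposition C.2.** *Let $|\epsilon-\epsilon_0|\le\lambda/2$. Put $x=(\epsilon-\epsilon_0)\sqrt M/\tilde\kappa$ and $\Gamma=M\gamma^{2+1/200}$. For $A\in\{G,U\}$,*
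$$E\pi(A)\le e^{\Gamma}\Phi(x+C\chi\sqrt M)+C\vartheta .$$
*With probability $1-O(\gamma^{3/500})$,*
$$\pi(A)\ge e^{-2\Gamma}\Phi(x-C\chi\sqrt M)-C\vartheta .$$

*Proof.* Let $p(G)$ be the average over the signal of $F(Y(G))1_{\{|\ell/M-\epsilon_0|\le\lambda\}}$.

In the Bernoulli model, the indicator vanishes with probability at most $2e^{-t^2/2}$. By (F3), w.o.p.
$$\ell=M\epsilon+\sqrt{M\epsilon_0(1-\epsilon_0)}\,Z+O(t^2).$$
Average Lemma B.4 over $\ell$, using $E\Phi(b+b'Z)=\Phi(b/\sqrt{1+b'^2})$. This replaces $\kappa$ by $\tilde\kappa$. Since $\lambda^{1/15}\ll\Gamma$, in either model we obtain the first assertion, and also
$$Ep(G)\ge e^{-\Gamma}\Phi(x-C\chi\sqrt M)-C\vartheta.\tag{14}$$

Put $\varphi=\log(p+e^{-t^2})$. We have $\nabla F(Y)=F'(Y)uh^\top/\sqrt M$ and $F'\le M\lambda F$. Introducing an independent copy of the signal,
$$\|\nabla p\|^2\le R^2t^2\,E\big[F(Y)F(Y')\,|\langle h,h'\rangle|\ \big|\ G\big],$$
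with the two indicators understood. In the complex case, differentiating in the independent real coordinates of $G$ costs at most another factor $2$. Hence $\|\nabla\varphi\|^2\le2R^4t^2$ for every $G$.

Let $b(G)$ be the conditional probability that the bound in Lemma C.1 fails. For any fixed $k$, Markov's inequality gives $b(G)\le e^{-3t^2}$ outside an event of probability $e^{-kt^2}$. Outside that event,
$$\|\nabla\varphi\|^2=O(\Gamma_0),\qquad \Gamma_0=t^2\lambda^{1/10}=M\gamma^{2+2/125}.$$
Because $R$ does not depend on $k$, we may take $k=3R^4+2$. Then (F5) gives
$${\rm Var}\,\varphi=O(\Gamma_0),\qquad \log Ee^\varphi\le E\varphi+O(\Gamma_0).$$
Since $\Gamma_0\ll\Gamma$, Chebyshev's inequality yields
$$P\{p+e^{-t^2}<e^{-\Gamma}Ep\}=O(\Gamma_0/\Gamma^2)=O(\gamma^{3/500}).$$
Finally, (12) and Markov's inequality give $\pi(A)\ge p(G)-2\vartheta$, except with probability $e^{-t^2}$. Combine these two bounds with (14). ∎

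## Appendix D. Proof of Theorem 2.1

Put
$$z=\Phi^{-1}(q^{1/B}),\qquad z_0=\gamma\sqrt M,\qquad p_q=1-q^{1/B}=\Phi(-z).$$
Uniformly for $q\in I$, we have $z\ge-C$, $\max(1,z)\asymp z_0$, and $p_q\asymp1/B$. Also
$$\Gamma=z_0^2\gamma^{1/200},\qquad \chi\sqrt M=z_0\gamma^{1/50},\qquad \vartheta=e^{-z_0^2\gamma^{-1/50}}\le\gamma\,p_q .$$

Consider
$$x_\pm=-z\pm C_1z_0\gamma^{1/200},\qquad \epsilon_\pm=\epsilon_0+\tilde\kappa x_\pm/\sqrt M .$$
Both values lie within $O(\gamma)\ll\lambda$ of $\epsilon_0$, so Proposition C.2 applies. In the regular model, round them to multiples of $1/M$; this changes $x_\pm$ by $O(\gamma)$.

On $[x_-,x_+]$ we have $(\log\Phi)'\ge cz_0$. For large $C_1$, it follows that
$$\Phi(x_-+C\chi\sqrt M)\le e^{-4\Gamma}p_q,\qquad \Phi(x_+-C\chi\sqrt M)\ge e^{4\Gamma}p_q .$$

At $\epsilon_-$, Proposition C.2 gives $E\pi(A)<p_q$. By (3),
$$Q_{\rm repeated}\ge Q_{\rm distinct}>q .$$

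At $\epsilon_+$, it gives $\pi(A)\ge(1+\gamma^{1/200})p_q$ with probability $1-O(\gamma^{3/500})$. We have $1-(1+s)p\le(1-p)^{1+s}$ for $s\ge0$. Since $3/500>1/200$,
$$Q_{\rm distinct}\le Q_{\rm repeated}\le q^{1+\gamma^{1/200}}+O(\gamma^{3/500})<q .$$

Monotonicity places $\epsilon^*_{\rm bd}$ between $\epsilon_-$ and $\epsilon_+$. Both equal $\epsilon_0-\tilde\kappa z/\sqrt M+O(\gamma^{1+1/200})$. ∎
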